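# Exact three-dimensional "solitons" of finite size and the threshold for their two-slit interference

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that real Klein–Gordon equations with V-shaped potentials have exact time-periodic solutions of compact support in (3+1) dimensions. The result holds for an open set of potentials containing $|u|-u^2/2$. For these solutions and an absorbing diaphragm, two-slit interference vanishes identically once the gap between the slits exceeds the diameter of the solution. A version for a reflecting diaphragm is also given.

## 1. Introduction

Oscillating localized solutions of the nonlinear Klein–Gordon equation

$$\Delta u-u_{tt}=F(u),\qquad x\in\mathbb R^3, \tag{1}$$

are classical models of extended particles. Ekomasov and Salimov [1] proposed to test such models in Young's experiment. They argued that "soliton" interference should disappear when the slit separation is much larger than the soliton. The argument needs a solution that oscillates and stays localized forever. For this they chose functions $F$ with no linear limit at $u=0$, such as $u^{3/7}$, and relied on computations [2].

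The usual oscillons radiate [3,4], and the periodic solutions of [5] are only weakly localized. The logarithmic model has exact solutions, but with Gaussian tails (see [6] and its references). Exact compact breathers are known for $F=\operatorname{sgn}u$ in (1+1) dimensions [7–9]. For the potential $|u|-u^2/2$, one-dimensional oscillons were studied approximately and numerically in [10]. In higher dimensions there are numerical oscillons [11] and compact Q-balls, which need a complex field [12,13]. We know of no earlier exact compact breather of the real equation (1).

We construct such breathers without tuning the potential, and use them to make the criterion of [1] exact. The proof borrows conformal coordinates for a moving wall [14,15], badly approximable frequencies [16], Newton's method with an approximate inverse [17], and the "good unknown" [18].

## 2. The Existence of Oscillating Localized Solutions

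We make three assumptions.

**(H1)** $F(0)=0$, and $F=F_+$ on $(0,\bar u)$, where $F_+$ is real analytic near $[0,\bar u]$ and $F_+(0)=1$.

**(H2)** The equation $\Delta U=F_+(U)$ has a regular radial solution with $0<U<\bar u$ for $r<R$ and $U(R)=U'(R)=0$.

**(H3)** Put $q(r)=-F_+'(U(r))$. The regular radial solution of $\Delta\psi+q\psi=0$, $\psi(0)=1$, has $\psi(R)\ne0$. Also $K=\int_0^Rq\,dr\neq0$.

**Theorem 1.** *Assume (H1)–(H3). For every large integer $N$, equation (1) has a continuum of real, radial, $C^1$ weak solutions with the following properties.*

1. *The minimal period in time is $2\pi/\omega$, where $\omega=2\pi N/R+O(N^{-1})$.*
2. *There is a nonconstant real analytic function $r_b(t)$ such that $u>0$ for $r<r_b(t)$ and $u=0$ for $r\ge r_b(t)$.*
3. *$r_b-R=O(N^{-2})$, and $u-U=O(N^{-2})$ on the support.*

The simplest example is

$$\Delta u-u_{tt}=\operatorname{sgn}u-u . \tag{2}$$

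Here $R\approx4.493$ is the first positive root of $\tan R=R$, and $U=1-\sin r/(r\cos R)$ is the profile of [12]. We have $\bar u=6$, $\psi=\sin r/r$ and $K=R$.

The hypotheses survive small analytic perturbations of $F_+$. Indeed, the equations $U(R)=U'(R)=0$ for the unknowns $U(0),R$ have Jacobian $\psi(R)\neq0$, and $U''(R)>0$ preserves positivity. Thus the theorem also covers $|u|-u^2/2+\beta u^4$ for small $\beta>0$, a potential bounded from below.

### 2.1. The interior solution

Take real constants $b,c$ and an odd $2\pi$-periodic function $f$. Put

$$\varepsilon=\frac R{2\pi N},\qquad \mu=1-\frac{\varepsilon^2c}R,\qquad \omega=\frac\mu\varepsilon,\qquad s=\omega t,\qquad y=\omega r .$$

Let $U(r;a)$ be the analytic family of regular radial solutions of $\Delta U=F_+(U)$ through $U(r;0)=U(r)$. By (H3) we may normalize it by $\partial_aU(R;0)=-1$. We seek a solution of (1), with $F_+$ in place of $F$, in the form

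$$u=U(r;\varepsilon^4b)-R\varepsilon^3\frac Zr,\qquad Z=Z_0+\varepsilon^2Z_1 . \tag{3}$$

The equation becomes $Z_{tt}-Z_{rr}=\tilde qZ$, where

$$\tilde q=-\int_0^1F_+'\big(U(r;\varepsilon^4b)-\theta R\varepsilon^3Z/r\big)\,d\theta .$$

Let $f_m$ be the $m$-th antiderivative of $f$ with zero mean. Define $P_0=1$ and $2P_{m+1}'=-P_m''-qP_m$, $P_{m+1}(0)=0$. In particular $P_1(R)=-K/2$. Set

$$Z_0=\frac12\sum_{m=0}^2\omega^{-m}P_m(r)\big[f_m(s+y)-(-1)^mf_m(s-y)\big]. \tag{4}$$

Then $Z_0=0$ at $r=0$, and $(\partial_t^2-\partial_r^2-q)Z_0=-\varepsilon^2B$ with

$$B=\frac{P_2''+qP_2}{2\mu^2}\,\big[f_2(s+y)-f_2(s-y)\big].$$

We therefore define $Z_1$ by

$$(\partial_s^2-\partial_y^2)Z_1=\omega^{-2}\big[\tilde qZ_1+\varepsilon^{-2}(\tilde q-q)Z_0+B\big],\qquad Z_1=\partial_yZ_1=0\ \text{ at }y=0 . \tag{5}$$

It remains to find a curve on which $u$ and $u_r$ both vanish.

### 2.2. The equations on the boundary

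For periodic $\phi=\sum\phi_ke^{ik\tau}$ put

$$\|\phi\|_{\sigma,n}=\sum(1+|k|)^ne^{\sigma|k|}|\phi_k| .$$

These norms define Banach algebras $\mathcal A^n_\sigma$, and $\|\phi\|_{\sigma-\nu,n+j}\le C\nu^{-j}\|\phi\|_{\sigma,n}$ for $0<\nu\le\sigma\le1$. We write $\langle\phi\rangle$ for the mean. Inverses of Fourier multipliers, such as $\partial^{-1}$, are set to zero on constants.

Let $H(\tau)=\tau+h(\tau)$, with $h$ odd and periodic. Introduce coordinates $(\tau,\xi)$ by

$$s\pm y=H(\tau\pm\xi).$$

We seek the boundary $\Gamma$ as the line $\xi=\ell:=2\pi N-\delta$, where $\delta=\lambda\varepsilon$ and $\lambda\ne0$ will be chosen below. Write

$$\phi_\pm=\phi(\cdot\pm\delta),\qquad M\phi=\frac{\phi_++\phi_-}2,\qquad D\phi=\frac{\phi_+-\phi_-}{2\delta}.$$

With $y=2\pi N+\varepsilon\eta$, the curve $\Gamma$ is

$$s=\tau+Mh,\qquad \eta=-\lambda(1+Dh),\qquad r=R+\varepsilon^2\rho/\mu,\qquad \rho:=c+\eta . \tag{6}$$

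We use $g=f\circ H$ instead of $f$. Then $f_m\circ H=J^mg$, where

$$J\phi=\partial^{-1}(H'\phi)-\langle H'\partial^{-1}(H'\phi)\rangle .$$

The unknown is $X=(g,h,b,c)$, with $g,h$ odd. Its norm is $\|X\|_{\sigma,5}=\|g\|_{\sigma,5}+\|h\|_{\sigma,5}+|b|+|c|$. Regard $\mathcal V=ru/(R\varepsilon^4)$ as a function of $(s,\eta)$. We must solve

$$E(X)=(E_1,E_2):=(\mathcal V,\mathcal V_\eta)\big|_\Gamma=0 .$$

In the coordinates $(\tau,\xi)$ these definitions also make sense for complex $X$.

**Lemma 1.** *Let $0\le\sigma\le1$. Suppose that $\lambda$ and $\|X\|_{\sigma,5}$ are bounded and $\|h'\|_{\sigma,4}\le\frac12$. For small $\varepsilon$, problem (5) has a solution on $0\le\xi\le\ell+1$. The function $Z/y$ and the derivatives of $Z$ in $(s,y)$ up to order two are bounded in $\mathcal A^3_\sigma$. Moreover,*

$$\begin{aligned}E_1&=\tfrac12\rho^2-b+\lambda Dg+\tfrac K2MJg+\varepsilon\mathcal R_1,\\ E_2&=\rho-M(g'/H')+\varepsilon\mathcal R_2,\end{aligned} \tag{7}$$

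*and $\mathcal V_{\eta\eta}|_\Gamma=1+O(\varepsilon)$ in $\mathcal A^3_\sigma$. The $\mathcal R_i$ are even in $\tau$, holomorphic in $X$ and bounded in $\mathcal A^4_\sigma$. Their derivatives in $g$ extend to bounded operators*

$$\partial_g\mathcal R_1:\mathcal A^1_\sigma\to\mathcal A^2_\sigma,\qquad \partial_g\mathcal R_2:\mathcal A^1_\sigma\to\mathcal A^0_\sigma .$$

*All bounds are uniform in $\varepsilon$ and $\sigma$.*

*Proof.* We omit the index $\sigma$. In the strip, $r=\varepsilon\xi+O(\varepsilon)$ in $\mathcal A^5$. Taylor expansion about the number $\varepsilon\xi$ shows that the analytic functions of $r$ above are bounded in $\mathcal A^5$. The operator $J$ maps $\mathcal A^n$ to $\mathcal A^{n+1}$ for $n\le4$. Hence $\|Z_0\|_5+\|\partial_\xi Z_0\|_4+\|B\|_4\le C$.

We have $\|y/\xi-1\|_4\le\|h'\|_4\le\frac12$, and $Z$ vanishes at $\xi=0$. Therefore

$$\|Z/y\|_4\le2\sup_{\xi'\le\xi}\|\partial_\xi Z(\cdot,\xi')\|_4 .$$

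Since $\varepsilon^3Z/r=\varepsilon^2\mu Z/y$, it follows that $\tilde q-q=O(\varepsilon^2)$ in $\mathcal A^4$ whenever $\partial_\xi Z_1$ is bounded there.

Equation (5) now reads $(\partial_\tau^2-\partial_\xi^2)Z_1=\varepsilon^2S$. Here $S$ is the bracket in (5) multiplied by $\mu^{-2}H'(\tau+\xi)H'(\tau-\xi)$. Apply Duhamel's formula in $\xi$. For $0\le\xi\le\ell+1$ we have $|\sin(k\xi)/k|\le C\varepsilon^{-1}(1+|k|)^{-1}$, including the limiting value at $k=0$. Thus

$$\|Z_1\|_5+\|\partial_\xi Z_1\|_4\le C\varepsilon\int_0^\xi\|S\|_4\,d\xi' . \tag{8}$$

On any fixed bounded set of $Z_1$, and for small $\varepsilon$, we have $\|S\|_4\le C(1+\|Z_1\|_4)$. The map $Z_1\mapsto S$ is also Lipschitz for the supremum over $[0,\xi]$ of the left side of (8). Neither constant depends on the bounded set.

Take the supremum norm with weight $e^{-\Lambda\varepsilon\xi}$, where $\Lambda$ is large and fixed. Duhamel's map is then a contraction of the unit ball. Because $\varepsilon\xi$ is bounded, its fixed point is bounded uniformly. It is holomorphic in $X$ and even in $\tau$.

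The equation bounds $\partial_\xi^2Z_1$ in $\mathcal A^3$. The relations $\partial_\tau\pm\partial_\xi=H'(\tau\pm\xi)(\partial_s\pm\partial_y)$ then give the stated derivative bounds.

Since $U''(R)=1$, the first term of (3) contributes $\frac12\rho^2-b+O(\varepsilon^2)$ to $\mathcal V$, holomorphically in $\rho,b,c$. The second term contributes $-Z/\varepsilon$. On $\Gamma$ we have $f_m(s\pm y)=(J^mg)_\mp$. Substituting (4) and using $\partial_\eta=\varepsilon\partial_y$ gives (7) and the formula for $\mathcal V_{\eta\eta}$.

Finally, vary $g$ by $G\in\mathcal A^1$, and denote variations by dots. The function $\dot Z_1$ solves (5) with the bracket replaced by

$$\hat q\dot Z_1+\varepsilon^{-2}(\hat q-q)\dot Z_0+\dot B,\qquad \hat q=-F_+'(u)=q+O(\varepsilon^2).$$

Estimate (8) with indices $(2,1)$ in place of $(5,4)$, and Gronwall's inequality, give $\|\dot Z_1\|_2+\|\partial_\xi\dot Z_1\|_1\le C\|G\|_1$. Every other term of $\partial_g\mathcal R_1$ contains $JG$ or $J^2G$, so it also gains a derivative. The terms of $\partial_g\mathcal R_2$ lose at most one derivative. ∎

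### 2.3. The limiting problem

Setting $\varepsilon=0$, $M=I$ and $D=\partial$ in (7) gives

$$E_1^0=\tfrac12\rho^2-b+\lambda g'+\tfrac K2Jg,\qquad E_2^0=\rho-g'/H',\qquad \rho=c-\lambda H' .$$

**Lemma 2.** *There are $\lambda_*\neq0$ and a real zero $X_*$ of $E^0$, with $\|X_*\|_{1,5}<\infty$ and $\|h_*'\|_{1,4}\le\frac14$, at which $dE^0$ is injective on smooth variations. The first harmonic of $\rho_*\circ H_*^{-1}$ is nonzero.*

*Proof.* Direct differentiation gives

$$(E_1^0+\lambda H'E_2^0)'=H'\big(\tfrac K2g-\lambda^2H''\big).$$

Hence $E^0=0$ is equivalent to

$$g=2\lambda^2H''/K,\qquad g'=H'(c-\lambda H'),\qquad \langle E_1^0\rangle=0 . \tag{9}$$

At a zero, an element of $\ker dE^0$ solves the linearization of (9). The last equation in (9) only determines $b$. With $Q=KH'/(2\lambda)$ and $\gamma=Kc/(2\lambda^2)$, the other two reduce to

$$Q''=Q(\gamma-Q),\qquad \langle Q\rangle=K/(2\lambda),$$

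for an even periodic function $Q$. Put $Q=\gamma+w$, so that $w''+\gamma w+w^2=0$.

As in [19], substitute $w=\kappa(\cos\tau+\tilde w)$ with $\tilde w\perp\cos\tau$, and divide by $\kappa$. At $\kappa=0$, $\tilde w=0$, $\gamma=1$, the derivative in $(\tilde w,\gamma)$ is the isomorphism

$$(\dot w,\dot\gamma)\mapsto\dot w''+\dot w+\dot\gamma\cos\tau . \tag{10}$$

The implicit function theorem in $\mathcal A^6_1$ gives an analytic branch. Comparing powers of $\kappa$, we find

$$w=\kappa\cos\tau+\kappa^2\big(\tfrac16\cos2\tau-\tfrac12\big)+O(\kappa^3),$$

$$\gamma=1+\tfrac56\kappa^2+O(\kappa^3),\qquad \langle Q\rangle=1+\tfrac13\kappa^2+O(\kappa^3).$$

Fix a small $\kappa>0$. Set $\lambda_*=K/(2\langle Q\rangle)$ and $H_*'=Q/\langle Q\rangle$, and recover $X_*$ from (9). The bounds and the assertion about the first harmonic follow from the expansion.

Consider the linearized operator $\dot w''+(\gamma+2w)\dot w+\dot\gamma w$ on even functions. On the subspace $\dot w\perp\cos\tau$, after rescaling $\dot\gamma$ by $\kappa$, it is close to (10) and hence injective. Its full kernel is therefore spanned by the tangent to the branch.

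At fixed $\lambda$ we also require $\langle\dot Q\rangle=0$. This excludes the tangent, because $d\langle Q\rangle/d\kappa\ne0$. So $\dot Q=\dot\gamma=0$, and (9) gives $\dot X=0$. ∎

### 2.4. The small divisors

Let $n_0=\lfloor\pi/(|\lambda_*|\varepsilon)\rfloor$. Choose $\delta$ with the sign of $\lambda_*$ and with continued fraction

$$\alpha:=|\delta|/\pi=[0;n_0,a_2,a_3,\dots],\qquad a_i\in\{1,2\}. \tag{11}$$

There is a continuum of such choices, and $\lambda=\lambda_*+O(\varepsilon)$ for all of them.

The denominators of the convergents satisfy $k_1=n_0$ and $k_{i+1}\le3k_i$ for $i\ge1$. For $k_i\le k<k_{i+1}$, the best approximation property gives

$$\operatorname{dist}(k\alpha,\mathbb Z)>\frac1{k_i+k_{i+1}}\ge\frac1{4k}.$$

For $1/(2\alpha)\le k<n_0$ this distance is at least $\alpha\ge1/(2k)$. Thus $|\sin k\delta|\ge1/(2|k|)$ whenever $|k\delta|\ge\pi/2$. Using Taylor's formula for the remaining $k$, we obtain

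$$\Big|\frac\delta{\sin k\delta}-\frac1k\Big|+\Big|\delta\cot k\delta-\frac1k\Big|\le C|\delta k|,\qquad k\ne0 .$$

In other words,

$$\|D^{-1}-\partial^{-1}\|+\|D^{-1}M-\partial^{-1}\|\le C\varepsilon\quad\text{as operators }\mathcal A^{n+1}_\sigma\to\mathcal A^n_\sigma . \tag{12}$$

We also use the elementary bounds $\|\phi_\pm-\phi\|_{\sigma,n}\le|\delta|\,\|\phi\|_{\sigma,n+1}$ and $\|D\phi-\phi'\|_{\sigma,n}\le|\delta|\,\|\phi\|_{\sigma,n+2}$.

### 2.5. The linearized equations

Let $X$ and $\dot X$ be real and analytic in $\tau$. Write

$$\dot h=H'Y,\qquad \dot g=G+g'Y,\qquad \zeta=(G,\dot b,\dot c).$$

Let $\mathcal L_i\zeta$ be the derivative of $E_i$ in $(g,b,c)$ at fixed $h$.

The remaining variation $(g'Y,H'Y,0,0)$ leaves $f,b,c$ unchanged. By uniqueness for the Cauchy problem (5), it leaves $\mathcal V(s,\eta)$ unchanged and only moves $\Gamma$. From (6), $\dot s=M\dot h$ and $\dot\eta=-\lambda D\dot h$. Expanding the differences gives

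$$D\dot h\;MH'-DH'\;M\dot h=H_+'H_-'\,DY .$$

Consequently

$$\dot\eta-\eta'\frac{\dot s}{s'}=-W_0\,DY,\qquad W_0=\lambda\frac{H_+'H_-'}{MH'} .$$

With $W=W_0\mathcal V_{\eta\eta}|_\Gamma$, the chain rule yields

$$\begin{aligned}dE_1\dot X&=\mathcal L_1\zeta+\Big(\frac{\dot s}{s'}E_1'-E_2W_0DY\Big),\\ dE_2\dot X&=\mathcal L_2\zeta-W\,DY+\Big(\frac{\dot s}{s'}E_2'\Big).\end{aligned} \tag{13}$$

The terms in parentheses vanish when $E=0$. The same identity holds for $E^0$, with $W=\lambda H'$. To see this, use

$$\mathcal V^0=\tfrac12(c+\eta)^2-b-\eta f'(s)+\tfrac K2f_1(s).$$

Let $\mathcal Z_\sigma$ be the space of $\zeta$ with $G\in\mathcal A^1_\sigma$ odd. Define on it

$$\mathcal B\zeta=\big(D^{-1}\mathcal L_1\zeta,\ \langle\mathcal L_1\zeta\rangle,\ \langle W^{-1}\mathcal L_2\zeta\rangle\big).$$

**Lemma 3.** *There is $\theta_0>0$ such that $\mathcal B$ has a uniformly bounded inverse on $\mathcal Z_\sigma$ whenever $\frac12\le\sigma\le1$, $\|X-X_*\|_{\sigma,5}\le\theta_0$ and $\varepsilon$ is small.*

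*Proof.* Let $\mathcal B_*$ be the same operator for $E^0$ at $(X_*,\lambda_*)$. Its first component is

$$\lambda_*G+\partial^{-1}\big(\tfrac K2JG+\rho_*\dot c\big). \tag{14}$$

So $\mathcal B_*$ is a compact perturbation of an invertible operator.

Suppose $\mathcal B_*\zeta=0$, where we may take $\zeta$ real. Then $\mathcal L_1\zeta=0$, and $Y=\partial^{-1}(W^{-1}\mathcal L_2\zeta)$ satisfies $WY'=\mathcal L_2\zeta$. By (13), the corresponding $\dot X$ lies in $\ker dE^0$. Lemma 2 gives $\dot X=0$, so $Y=0$ and $\zeta=0$. Hence $\mathcal B_*$ is invertible for each $\sigma$.

From (14),

$$\|\zeta\|_{\mathcal Z_\sigma}\le C\big(\|\mathcal B_*\zeta\|_{\mathcal Z_\sigma}+\|G\|_{\sigma,0}+|\dot b|+|\dot c|\big).$$

Splitting the frequencies at $j$ gives $\|G\|_{\sigma,0}\le j^{-1}\|G\|_{\sigma,1}+e^j\|G\|_{1/2,1}$. Fix $j$ large, absorb the first term, and use invertibility at $\sigma=\frac12$. This bounds $\mathcal B_*^{-1}$ uniformly in $\sigma$.

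By (7), the first component of $\mathcal B\zeta$ is

$$\lambda G+\tfrac K2D^{-1}MJG+\dot c\,D^{-1}\rho+\varepsilon D^{-1}(\partial_{g,b,c}\mathcal R_1)\zeta .$$

Both $J$ and $\partial_g\mathcal R_1$ gain the derivative that is lost in (12). The derivatives of $\mathcal R_i$ in $b,c$ are bounded by Cauchy's estimates.

Put $\theta=\varepsilon+\|X-X_*\|_{\sigma,5}$. The functions $\rho$, $H'$, $W$ differ from their limiting values by $O(\theta)$ in $\mathcal A^2_\sigma$. Likewise, $J$ differs from its limit by $O(\theta)$ as an operator $\mathcal A^1_\sigma\to\mathcal A^2_\sigma$. In the scalar components we use $\langle\phi\,M\chi\rangle=\langle\chi\,M\phi\rangle$ to move $M$ onto the smooth coefficient. Altogether $\|\mathcal B-\mathcal B_*\|\le C\theta$, and a Neumann series finishes the proof. ∎

### 2.6. Proof of Theorem 1

Take $\theta_0<\frac18$. Given a real $X$ as in Lemma 3, put

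$$\zeta=-\mathcal B^{-1}\big(D^{-1}E_1,\ \langle E_1\rangle,\ \langle W^{-1}E_2\rangle\big).$$

Then $\|\zeta\|_{\mathcal Z_\sigma}\le C\|E\|_{\sigma,2}$ and $\mathcal L_1\zeta=-E_1$. The even function $W^{-1}(\mathcal L_2\zeta+E_2)$ has zero mean, so we may set

$$Y=D^{-1}\big[W^{-1}(\mathcal L_2\zeta+E_2)\big].$$

By (12), $\|Y\|_{\sigma-\nu,5}\le C\nu^{-6}\|E\|_{\sigma,2}$. The resulting real correction therefore satisfies

$$\|\dot X\|_{\sigma-\nu,5}\le C\nu^{-7}\|E\|_{\sigma,2}.$$

By (13), $E+dE\,\dot X$ consists only of the terms in parentheses. The map $E$ is holomorphic and uniformly bounded on the ball of radius $2\theta_0$ about $X_*$, so its Taylor remainder is $O(\|\dot X\|^2_{\sigma-\nu,5})$. As long as $X+\dot X$ stays in the ball of radius $\theta_0$,

$$\|E(X+\dot X)\|_{\sigma-\nu,2}\le C\nu^{-14}\|E(X)\|_{\sigma,2}^2 . \tag{15}$$

Start at $X_0=X_*$ and iterate with $\sigma_i=\frac12+2^{-i-1}$. Let $e_i=\|E(X_i)\|_{\sigma_i,2}$. By (7), $e_0=O(\varepsilon)$. By (15), $e_{i+1}\le C_12^{14i}e_i^2$.

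The numbers $\tilde e_i=C_12^{14(i+1)}e_i$ thus satisfy $\tilde e_{i+1}\le\tilde e_i^2$. For small $\varepsilon$ the corrections sum to $O(\varepsilon)$, so by induction all iterates stay in the ball. They converge to a real $X$ with

$$E(X)=0,\qquad \|X-X_*\|_{1/2,5}=O(\varepsilon).$$

By (6), $\Gamma$ is an analytic graph $r=r_b(t)=R+O(\varepsilon^2)$. On it $u=u_r=0$, and differentiation along $\Gamma$ gives $u_t=0$. Lemma 1 gives

$$u=U+O(\varepsilon^2),\qquad \partial_r^2(ru)=rF_+(U)+O(\varepsilon).$$

The last expression is positive in a fixed neighbourhood of $r=R$, so $u>0$ there for $r<r_b(t)$. Away from $R$, positivity follows from $U>0$. Also $u<\bar u$. Hence $F(u)=F_+(u)$ inside $\Gamma$.

At $r=0$ we have $Z=Z_{rr}=0$, so $u$ is $C^1$ there. The equation extends weakly across this line because the gradient is bounded. Extending $u$ by zero outside $\Gamma$ gives a $C^1$ weak solution of (1), since $F(0)=0$.

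By Lemma 2, $r_b$ has a nonzero first harmonic, so the minimal period is $2\pi/\omega$. A light ray leaving the centre at $s=H(\tau)$ and reflected by $\Gamma$ returns at $s=H(\tau+4\pi N-2\delta)$. The rotation number of this map is determined by the solution. Different choices in (11) therefore give different solutions, even up to time translation. ∎

## 3. The Modified Young Scheme for the Exact Solutions

Boost a solution from Theorem 1 to speed $v$ along the $x_3$ axis. Its phase becomes $\omega(t-vx_3)/\sqrt{1-v^2}$, so it has the de Broglie-type modulation described in [1]. At all times it vanishes outside a cylinder of diameter

$$A=2\max r_b=2R+O(N^{-2}).$$

For equation (2), $2R\approx8.99$.

Place a diaphragm in the plane $x_3=0$. Let its open slits $\Omega_1,\Omega_2$ be separated by a gap $d$, and put the screen at $x_3=L$. We consider two models of the diaphragm.

- *Absorbing (Kirchhoff) diaphragm.* The transmitted field is generated by the incident field multiplied by the indicator function of the open slits. A detector reading $I$ is any functional of this product that vanishes at zero.
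- *Reflecting diaphragm.* The condition $u=0$ holds on the closed part of the plane.

**Theorem 2.**

*(a) For an absorbing diaphragm with $d>A$, the readings with both slits open and with one slit open satisfy*

$$I_{12}=I_1+I_2 . \tag{16}$$

*This holds for all $L$ and all speeds, phases and impact points, and hence for every beam of solitons sent one at a time. If $d<A$, a suitably aimed soliton illuminates both slits.*

*(b) Consider equation (2) with a reflecting diaphragm and $d>A$. Let the soliton first touch the plane at $t=0$, and let its cylinder meet $\Omega_1$. In the region*

$$t<d-A+\operatorname{dist}(x,\Omega_2), \tag{17}$$

*every finite-energy solution with both slits open also solves the problem with $\Omega_2$ closed, and conversely.*

*Proof.* (a) A cylinder of diameter $A<d$ misses one of the slits, say $\Omega_2$. The transmitted data for both slits then equal those for $\Omega_1$ alone, and the data for $\Omega_2$ alone vanish. This gives (16), which survives averaging over the beam.

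If $d<A$, some open disc of diameter $A$ meets both slits. Aim at its centre, and choose the phase so that $r_b$ is maximal when the soliton's centre crosses the plane.

(b) The density $e=\frac12(u_t^2+|\nabla u|^2+u^2)+|u|$ is nonnegative and satisfies

$$e_t-\operatorname{div}(u_t\nabla u)=2uu_t\le2e .$$

There is no flux through the diaphragm. Integration over backward cones and Gronwall's inequality show that the support spreads with speed at most one.

At $t=0$ the support is at distance at least $d-A$ from $\Omega_2$. The field therefore vanishes near $\overline{\Omega}_2$ for $t<d-A$, whether that slit is open or closed. Region (17) meets $\overline\Omega_2$ only at those times, and elsewhere the two problems are identical. ∎

On the screen, (17) contains all times $t<L+d-A$. A transmitted lump of speed $v$ arrives at time $L/v+O(1)$. If $L$ and $d$ are increased proportionally, as proposed in [1], with $L/d<v/(1-v)$, the lump eventually arrives before the second slit can have any effect.

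## 4. Conclusions

The permanently localized three-dimensional oscillating solutions required by the "soliton" interference model exist exactly, for an open set of Lorentz-invariant equations with no linear limit. Because their support is compact, the qualitative condition $d\gg A$ of [1] becomes the exact condition $d>A$ for an absorbing diaphragm.

The result has limits. It treats potentials with a corner at the vacuum, which is the limiting case $m/n\to0$ of the small-amplitude law $u^{m/n}$ in [1]. The pure power $u^{3/7}$ is not covered. The breathers are small oscillations of a static lump, whose existence requires the potential to be negative somewhere, and we do not claim that they are stable. Nor do we prove that fringes appear when $d<A$.
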